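\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\z{\mathcal{Z}}
\def\ve{\varepsilon}
\def\dd{\mathrm{d}}
\def\bm{\mathbf{m}_\infty}
\def\bp{\mathbf{p}}
\def\Vol{\mathrm{Vol}}
\def\St{\mathfrak{S}}

\title{Geodesic stars in the Brownian sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $1\leq m\leq 4$, the points of the Brownian sphere from which $m$ disjoint geodesics emanate form a set of
Hausdorff dimension $5-m$. The upper bound is due to Miller and Qian, and the lower bound to Le Gall. We give a short
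new proof of the lower bound, in which a geometric observation reduces the two-point estimate to a one-point estimate.
\end{abstract}

\section{Introduction}

The Brownian sphere $(\bm,D)$ is the random compact geodesic space that describes large random planar maps
\cite{Uniqueness,Mie}. Geodesics that end at a typical point of this space merge before they reach it \cite{Acta}.
This paper deals with the exceptional points at which several geodesics arrive separately.

By a geodesic we mean an isometric embedding of a compact interval. A point $x$ is an \emph{$m$-geodesic star} if,
for some $\delta>0$, there are geodesics $\xi_1,\ldots,\xi_m$ defined on $[0,\delta]$ and started at $x$ such that the sets
$\xi_i((0,\delta])$ are pairwise disjoint. Write $\St_m$ for the set of $m$-geodesic stars of $\bm$.

\begin{theorem}[Le Gall \cite{Stars}, Miller and Qian \cite{MQ}]
\label{main}
Almost surely, $\St_m$ has Hausdorff dimension $5-m$ for each $m\in\{1,2,3,4\}$.
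\end{theorem}

For $m=1$ this says that $\dim \bm=4$, which goes back to \cite{Invent}. The bound $\dim\St_m\leq 5-m$ is
\cite[Theorem 1.4]{MQ}. Like \cite{Stars}, we quote these two results, and we prove that $\dim\St_m\geq 5-m$ for
$m\in\{2,3,4\}$. Our proof of this lower bound uses no result of \cite{Stars} or \cite{MQ}. It relies only on the classical
properties of the Brownian snake and the Brownian sphere stated in Section \ref{sec:preli}.

We first review earlier work. Geodesic stars were introduced by Miermont \cite{Mie}, who predicted their existence for
$m\leq 4$. Related exceptional points are studied in \cite{AKM,MQ,Mou}. Recently, Bhatia, Gwynne and Harper \cite{BGH} found a
topological proof that $3$-geodesic stars have dimension at least $2$ in a large class of planar metrics. Their bound for
$m=2$ is not sharp in the Brownian case, and they do not treat $m=4$. Miller and Qian \cite{MQ} indicate that their techniques
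should also give the lower bound, but for $m=2$ and $m=4$ the only complete proof we know of is that of \cite{Stars}.

That proof is a second moment argument, and most of it serves to bound the probability that two nearby points are both
approximate stars. It constructs hulls as metric spaces, establishes a spatial Markov property for one hull and then for two,
expands the densities of boundary sizes, and treats bottleneck configurations separately. A coupling with the Brownian plane then
provides a zero-one law. None of these steps is needed here.

\smallskip
Here is an outline of our argument. As in \cite{Stars}, the distinguished point $x_*$ is an $\ve$-approximate star when the $m$
deepest excursions of the snake below some level have depths within $\ve$ of each other. This event has measure of order
$\ve^{m-1}$. On it, a neighborhood of $x_*$ consists of $m$ slices, which are independent given their depths and are glued along
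geodesics. Away from its boundary, each slice is locally isometric to an ordinary Brownian sphere. Hence the one-point
estimate already controls the other approximate stars $y$ near $x_*$, except those that lie close to the boundary of a slice.

The main observation is that this exception can be ruled out. A typical approximate star is surrounded at many scales by
\emph{necks}, that is, by small sets that separate it from distant points. A geodesic cannot enter and leave through the same neck.
We make necks part of the definition of an approximate star. Since slices are bounded by geodesics, an approximate star $y$ at
distance $r$ from $x_*$ is then automatically at distance at least $r^{1+o(1)}$ from these boundaries. It follows that the approximate stars
within distance $r$ of $x_*$ have volume at most $\ve^{m-1}r^{5-m-o(1)}$, which is the bound required by the mass distribution
principle. Finally, the sphere contains infinitely many independent slices, and this replaces the zero-one law.

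Several ingredients are borrowed. From \cite{Stars} we take the Poisson count of deep excursions, the idea of passing to the limit in the
rescaled volume measure of approximate stars, and the idea of keeping the arms uniformly apart so that they survive in
the limit. Slices come from \cite{Uniqueness,BM}, see also \cite{MS}, and comparisons of metrics like Lemma \ref{local} appear in
\cite{Stars}. Blocking geodesics by short separating sets is a familiar device for Liouville quantum gravity metrics, see e.g.\ \cite{GM}.
Discarding the points that are atypical under a size-biased law is also a standard method, see \cite{LPP,Ber}. Our contribution is the use of necks to
dispense with the two-point estimate.

\smallskip
Section \ref{sec:preli} states the known results that we use. Section \ref{sec:necks} introduces slices and necks and proves the
one-point upper bound. Section \ref{sec:first} gives the lower bound on the first moment, Section \ref{sec:key} bounds the
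volume of approximate stars near $x_*$, and Section \ref{sec:proof} completes the proof.

\section{Preliminaries}
\label{sec:preli}

\subsection{Snake trajectories}

We represent a snake trajectory $\omega$ by two continuous functions on an interval $[0,\sigma]$: the lifetime $\zeta\geq 0$, which
vanishes at $0$ and $\sigma$, and the label $Z$. A time $t$ is an \emph{ancestor} of $t'$ if $\zeta_t$ is the minimum of $\zeta$
between $t$ and $t'$. We write $t\sim t'$ if each is an ancestor of the other, and we require that $Z_t=Z_{t'}$ in that case. Thus
$\omega$ codes a labeled tree $[0,\sigma]/\!\sim$. The \emph{depth} of $\omega$ is $H=Z_0-\min Z$.

A \emph{subtree interval} is an interval $I=[\alpha,\beta]$ with $0<\alpha<\beta<\sigma$ and $\alpha\sim\beta$. The restrictions of
$\zeta-\zeta_\alpha$ and $Z$ to $I$ form a snake trajectory $\omega_I$, which we keep parametrized by $I$. Note that
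\begin{equation}
\label{exit}
t\in I,\quad t'\notin I,\quad t\sim t'\qquad\Longrightarrow\qquad t\sim\alpha.
\end{equation}

\subsection{The excursion measure and two decompositions}
\label{sec:snake}

Let $\N_x$ be the excursion measure of the Brownian snake with initial label $x$, see \cite{Zurich} or \cite[Section 2.2]{CLG}. It is
obtained from $\N_0$ by adding $x$ to all labels. For $h>0$, we have $\N_0(\sigma\geq h)<\infty$ and
\begin{equation}
\label{depth}
\N_0(H>h)=\frac{3}{2h^2},
\end{equation}
so that $H$ has density $3h^{-3}$. Almost everywhere, $Z$ is minimal at a unique time $t_*$. The ancestors of $t_*$ form the
\emph{spine}. Scaling by $\lambda>0$ multiplies labels by $\lambda$, lifetimes by $\lambda^2$ and durations by $\lambda^4$. It maps an event
of $\N_0$-measure $p$ to an event of measure $\lambda^{-2}p$. In particular, a scale invariant property that holds $\N_0$-a.e.\ also holds
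a.s.\ given any value of $\sigma$ or of $H$.

\smallskip
\noindent{\bf The special Markov property} (\cite[Theorem 2.4]{LG95}, see also \cite[Section 2.2]{CLG}). Let $b>0$, and consider under $\N_0$ the
times $t$ that have an ancestor $t'\not\sim t$ with label $-b$. The connected components of this set are the interiors of subtree intervals $I$,
whose endpoints have label $-b$. The corresponding trajectories $\omega_I$ are the \emph{excursions below $-b$}. There is a finite random variable
$\z_b\geq0$, with $\{\z_b>0\}=\{H>b\}$ a.e., such that, given $\z_b=z$, these excursions form a Poisson process with intensity $z\,\N_{-b}$.

\smallskip
\noindent{\bf Decomposition at the minimum} (\cite[Theorems 5 and 6]{Bessel}, see also \cite[Theorem 2.1]{CLG}). Let $R$ be a nine-dimensional
Bessel process started at $0$, and let $L_r$ be its last passage time at $r$. Give the label $R_t$ to each point $t$ of the half-line $[0,\infty)$.
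On each of its two sides, graft independently the atoms of a Poisson process with intensity
$2\,\dd t\,\N_{R_t}(\dd\omega\cap\{\min Z>0\})$. We call the result the \emph{infinite tree}. Its law is scale invariant. Let $\omega_r$ be
the snake trajectory that codes the segment $[0,L_r]$ together with the trees grafted on it, rooted at $L_r$. Then $\omega_r$ has law
$\N_r(\cdot\mid H=r)$. By construction, if $r<h$, then $\omega_r$ is the restriction of $\omega_h$ to a subtree interval, which increases with $r$.
The labels $(R_{L_r-t})_{0\leq t\leq L_r}$ along the spine of $\omega_r$ form a Bessel process of dimension $-5$, started at $r$ and stopped at $0$.

\subsection{The Brownian sphere}
\label{sec:sphere}

View $[0,\sigma]$ as a circle. A \emph{step} from $t$ to $t'$ is either a jump, which is allowed when $t\sim t'$ and costs nothing, or one of the
two closed arcs $J$ between $t$ and $t'$, which costs $Z_t+Z_{t'}-2\min_JZ$. Let $D(t,t')$ be the infimum of the total costs of finite chains
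of steps from $t$ to $t'$. We set $\bm=\bm(\omega)=[0,\sigma]/\{D=0\}$, and we write $\bp$ for the projection, which is continuous. The measure $\Vol$
is the image of Lebesgue measure under $\bp$, and the distinguished points are $x_0=\bp(0)$ and $x_*=\bp(t_*)$. Adding a constant to the labels
does not change these objects. Closed balls are denoted by $B(x,r)$. From the definition, $D(t,t')\geq|Z_t-Z_{t'}|$ and
$$\ell(t):=D(x_*,\bp(t))=Z_t-\min Z.$$

For $0\leq a\leq \ell(t)$, let $\gamma_t(a)$ be the image under $\bp$ of the first time at which $\ell=a$ when one goes forward around the circle
from $t$. Then $\gamma_t$ is a geodesic from $x_*$ to $\bp(t)$, called a simple geodesic, and
\begin{equation}
\label{merge}
\gamma_t(a)=\gamma_{t'}(a)\quad\hbox{if $\ell\geq a$ on one of the arcs between $t$ and $t'$.}
\end{equation}

The standard Brownian sphere is $\bm$ under $\N_0(\cdot\mid\sigma=1)$. By scaling, it is enough to prove Theorem \ref{main} under $\N_0$.
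Under this measure, $\bm$ is a.e.\ a compact geodesic space, and the following holds.
\begin{itemize}
\item[(A)] If $D(t,t')=0$, then $t$ and $t'$ are joined by a single step of zero cost. No point of the circle is joined both to a different point by a
jump and to a different point by an arc of zero cost (\cite[Theorem 3.4]{Invent}, \cite[Lemma 3.2]{LGP}).
\item[(B)] Every geodesic started at $x_*$ is simple \cite[Section 7]{Acta}.
\item[(C)] If $t'$ is an ancestor of $t$, every continuous path from $\bp(t)$ to $x_0$ meets $B(x_*,\ell(t'))$. This is the cactus bound
\cite[Proposition 3.1]{Acta}.
\item[(D)] Given $(\bm,D,\Vol)$, the points $x_*$ and $x_0$ are independent with law $\Vol/\sigma$. This is the re-rooting invariance of
\cite[Section 8]{Acta}; for this formulation see \cite{MS} or \cite[Section 3.2]{AJKM}.
\end{itemize}
The metric considered in \cite{Acta} coincides with $D$ by \cite{Uniqueness,Mie}. From now on, $m\in\{2,3,4\}$ is fixed.

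\section{Slices and necks}
\label{sec:necks}

\subsection{Slices}

If $I=[\alpha,\beta]$ is a subtree interval, we call $\bp(I)$ a \emph{slice}, and we set
$$\partial I=\Big\{t\in I: Z_t=\min_{[\alpha,t]}Z\ \hbox{ or }\ Z_t=\min_{[t,\beta]}Z\Big\}.$$
Two times that satisfy the same one of these two conditions are at distance $|Z_t-Z_{t'}|$. Hence $\bp(\partial I)$ is the union of
two geodesics, which go from $\bp(\alpha)=\bp(\beta)$ to the point of the slice with minimal label.

The trajectory $\omega_I$ also defines its own space $\bm(\omega_I)$, with distance $D_I$ and projection $\bp_I$. In that space the two geodesics
coincide, and $\bp_I(\partial I)=\Gamma(\omega_I)$. Here $\Gamma(\omega)$ denotes the range of the geodesic $\gamma_0$ between the two distinguished
points of $\bm(\omega)$.

\begin{lemma}
\label{local}
Let $I$ be a subtree interval and $t\in I$.
\begin{itemize}
\item[\rm(i)] We have $D(t,\partial I)=D_I(t,\partial I)$, and $D(t,t')\geq D(t,\partial I)$ for every $t'\notin I$.
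\item[\rm(ii)] If $D(t,\partial I)>3r$, there is an isometry from the ball $B(\bp(t),r)$ of $\bm$ onto the ball $B(\bp_I(t),r)$ of $\bm(\omega_I)$
that maps center to center.
\end{itemize}
\end{lemma}

\begin{proof}
Call a step \emph{inner} if it is a jump between two times of $I$, or if its arc is a subinterval of $I$. Inner steps are available for both $\omega$ and
$\omega_I$, at the same cost. Let $d(t)$ be the infimum of the costs of chains of inner steps from $t$ to $\partial I$.

Consider a step, for $\omega$ or for $\omega_I$, that starts from some $v\in I$ and is not inner. If it is a jump, then $v\sim\alpha$ by \eqref{exit}.
Otherwise its arc contains $[\alpha,v]$ or $[v,\beta]$. A minimizer $w$ of $Z$ on that interval belongs to $\partial I$, and the inner step from $v$ to $w$ costs
$Z_v-Z_w$, which is no more than the original step. In both cases the step can be replaced, at no extra cost, by an inner step that ends in $\partial I$.

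Consequently, any chain from $t$ that contains a non-inner step costs at least $d(t)$. This gives (i), with $D(t,\partial I)=d(t)$, and also
$$D(t,t')\wedge d(t)=D_I(t,t')\wedge d(t)\qquad\hbox{for all }t,t'\in I.$$
If $d(t)>3r$, the two balls in (ii) are therefore the images of the same subset of $I$. For $v,v'$ in this subset we have $D(v,v')\leq 2r<d(v)$, so that
$D(v,v')=D_I(v,v')$.
\end{proof}

\subsection{Necks}

The next definition involves a constant $K\geq 2$, whose value will be fixed in Lemma \ref{good}.

\begin{definition}
A point $x$ of a geodesic space $(E,D)$ has a \emph{neck at scale} $s>0$ if there is a point $u$ with $D(x,u)=s$ such that every continuous path from
$\{D(x,\cdot)<s/2\}$ to $\{D(x,\cdot)>Ks\}$ meets $B(u,s/4)$. For $0<\ve\leq s$, we call $x$ an \emph{$(\ve,s)$-star} if it has a neck at scale $s$ and there
are $m$ geodesics of length $2Ks$ started at $x$ whose positions at time $\ve$ are distinct.
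\end{definition}

Both properties depend only on the pointed ball $B(x,2Ks)$, since a path may be stopped when it first reaches distance $2Ks$ from $x$.

\begin{lemma}
\label{neck}
Suppose that $x$ has a neck at scale $s$, and let $y,y'$ be at distance greater than $Ks$ from $x$.
\begin{itemize}
\item[\rm(i)] Every geodesic from $y$ to $y'$ stays at distance at least $s/2$ from $x$.
\item[\rm(ii)] Some continuous path from $y$ to $y'$ stays at distance at least $3s/4$ from $x$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If the geodesic visits a point $z$ with $D(x,z)<s/2$, it meets $B(u,s/4)$ both before and after $z$. The points of this ball are at distance greater than
$s/4$ from $z$, so the two visits are more than $s/2$ apart. This exceeds the diameter of the ball.

(ii) From each of $y$ and $y'$, follow a geodesic towards $x$ until it meets $B(u,s/4)$, and then follow a geodesic to $u$.
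\end{proof}

\noindent{\bf Remark.} Having a neck at a given scale is a closed condition for the pointed Gromov--Hausdorff convergence of compact geodesic spaces,
because paths in the limit space can be approximated by piecewise geodesic paths. By the Arzel\`a--Ascoli theorem, so is the existence of geodesics from $x$ with
a given length and given lower bounds on their mutual distances. The sets of points considered below are therefore measurable.

\subsection{The one-point bound}

For $0<\ve\leq s$, set
$$V_{\ve,s}(\omega)=\frac1\sigma\,\Vol\{y\in\bm(\omega): y\hbox{ is an $(\ve,s)$-star and }D(y,x_0)>Ks\}.$$

\begin{proposition}
\label{one-point}
There is a constant $C$ such that $\N_0(V_{\ve,s})\leq C\,\ve^{m-1}s^{-(m+1)}$ whenever $0<\ve\leq s$.
\end{proposition}

\begin{proof}
By (D), $\N_0(V_{\ve,s})$ is the measure of the event $A$ that $x_*$ is an $(\ve,s)$-star and $H>Ks$. If $\ve>s/8$, the bound follows from \eqref{depth}.
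So we assume that $\ve\leq s/8$, and we argue on $A$.

By (B), the $m$ geodesics are of the form $\gamma_{t_1},\ldots,\gamma_{t_m}$ with $\ell(t_j)=2Ks$. By Lemma \ref{neck}(ii) and (C), we have $\ell\geq 3s/4$ at all
ancestors of the times $t_j$. Let $b$ be the positive multiple of $s/4$ such that $s/4\leq H-b<s/2$. Then no $t_j$ belongs to the interval of an excursion below $-b$.
The times $t_j$ cut the circle into $m$ arcs, and by \eqref{merge} each arc contains a time at which $\ell<\ve$. Each arc therefore contains the interval of an
excursion with depth in $(H-b-\ve,H-b]$.

Hence the following event $A_b$ occurs: no excursion below $-b$ has depth greater than $s/2$, and $m$ of them have depths that lie in $[s/8,s/2]$ and differ by at most
$\ve$. Given $\z_b=z$, the depths form a Poisson process with intensity $3zh^{-3}\dd h$. The conditional probability of $A_b$ is thus at most
$$e^{-6z/s^2}\,\big(3z(8/s)^3\big)^m\,s\,(2\ve)^{m-1}\leq C'(\ve/s)^{m-1},$$
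where $C'$ does not depend on $z$, because $x^me^{-6x}$ is bounded on $[0,\infty)$. Since $A_b\subset\{H>b\}$, we get
$$\N_0(A)\leq C'(\ve/s)^{m-1}\sum_{k\geq1}\N_0(H>ks/4),$$
and we conclude by \eqref{depth}.
\end{proof}

\section{The first-moment estimate}
\label{sec:first}

\subsection{Two properties of the infinite tree}

Set $\eta=1/40$. Consider $m$ independent copies of the infinite tree, with associated trajectories $(\omega^i_r)_{r>0}$, $1\leq i\leq m$.
We call a scale $s$ \emph{good} if it is dyadic (an integer power of $2$) and if, for every $i$,
\begin{itemize}
\item[(a)] all labels of the $i$-th tree outside $\omega^i_s$ are at least $(1-\eta)s$;
\item[(b)] all labels of $\omega^i_s$ are at most $(K-1)s$, and $s^4/K\leq\sigma(\omega^i_s)\leq Ks^4$.
\end{itemize}
Fix $\theta>1$, and set
\begin{equation}
\label{kappa}
\rho_n=2^{-\theta^n},\qquad \kappa=6\theta^{-4}-(m+1)\theta^6,\qquad\hbox{so that}\quad \rho_n^\kappa=\rho_{n-4}^6\,\rho_{n+6}^{-(m+1)}.
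\end{equation}
As $\theta\downarrow1$, $\kappa$ tends to $5-m$. We take $\theta$ close enough to $1$ that $\kappa>0$. All constants below may depend on $\theta$.

\begin{lemma}
\label{good}
If $K$ is large enough, then almost surely $[\rho_{n+1},\rho_n]$ contains a good scale for all large $n$.
\end{lemma}

\begin{proof}
Take $s=1$ and consider one tree. Given $R$, the number of subtrees grafted beyond $L_1$ that contain a label smaller than $1-\eta$ is Poisson. By \eqref{depth}, its mean is
$$6\int_{L_1}^\infty\big((R_t-1+\eta)^{-2}-R_t^{-2}\big)\,\dd t\leq C\int_0^\infty (1\wedge R_t^{-3})\,\dd t.$$
This is a.s.\ finite, since $\E[R_t^{-3}]=t^{-3/2}\,\E[R_1^{-3}]$ and $\E[R_1^{-3}]<\infty$. So (a) holds for all $i$ with positive probability. The probability of (b) tends
to $1$ as $K\to\infty$. For large $K$, the scale $1$ is therefore good with positive probability.

Now cut the $m$ trees at the points $L_{2^{-k}}$, $k\in\mathbb Z$. After time reversal these are hitting times of a Bessel process. By the strong Markov property, the successive
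$m$-tuples of pieces form, once rescaled, an i.i.d.\ sequence indexed by $\mathbb Z$. The events $\{2^{-k}\hbox{ is good}\}$ are the shifts of a single event for this sequence.
By the ergodic theorem, the set of integers $k\geq0$ such that $2^{-k}$ is good has a.s.\ a positive asymptotic density. It must then meet $[\theta^n,\theta^{n+1}]$ for all large $n$.
\end{proof}

We fix such a $K$. We then fix an integer $n_0\geq 0$ such that
\begin{equation}
\label{gap}
\rho_n\geq 20K\rho_{n+1}\qquad\hbox{for all }n\geq n_0,
\end{equation}
and such that, with probability at least $9/10$,
\begin{equation}
\label{allgood}
[\rho_{n+1},\rho_n]\hbox{ contains a good scale for all }n\geq n_0.
\end{equation}

\begin{lemma}
\label{apart}
There is a function $\phi$ on $(0,1/2]$, with $0<\phi(a)\leq a/2$, such that, for each $h\in[2,3]$, the following holds in $\bm(\omega_h)$ with probability at least $19/20$.
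For every $a\in(0,1/2]$, all points of the spine with label in $[a/4,1]$ are at distance at least $\phi(a)$ from $\Gamma(\omega_h)$.
\end{lemma}

\begin{proof}
Consider first $\omega_1$, and times with label in $(0,1)$. Such a time of the spine is joined by a jump to a different time. A point of $\Gamma(\omega_1)$ with
such a label is the image of both the first and the last time with this label, and these two times are joined by an arc of zero cost. By (A), this point is not the image of a time of the spine.

By compactness, the distance $\psi(a)$ between $\Gamma(\omega_1)$ and the points of the spine with label in $[a/12,1/2]$ is thus positive. It is also nondecreasing in $a$.
For $k\geq1$, choose $\phi_k>0$ with $\P(\psi(2^{-k-1})<\phi_k)\leq 2^{-k}/20$, and set $\phi(a)=\phi_k\wedge (a/2)$ for $2^{-k-1}<a\leq 2^{-k}$. Then $\psi\geq\phi$ with probability
at least $19/20$. The lemma follows by scaling, since $h\geq1$ and $[a/4,1]\subset[ha/12,h/2]$.
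\end{proof}

\subsection{Approximate stars}
\label{sec:approx}

Set $n_1=n_0+4$. Let $N\geq n_1+5$ be an integer, and write $\ve=\rho_N$. Our set of approximate stars is the set $P_N$ of all $x\in\bm$ with the following two properties.
\begin{itemize}
\item[(P1)] There are geodesics $\xi_1,\ldots,\xi_m$ of length $1/2$ started at $x$ such that $D(\xi_i(a),\xi_j(a))\geq\phi(a)$ for all $i\neq j$ and $a\in[\ve,1/2]$.
\item[(P2)] For every $n$ with $n_0\leq n<N$, the point $x$ has a neck at a dyadic scale in $[\rho_{n+1},\rho_n]$.
\end{itemize}

Let $E_N$ be the event that exactly $m$ excursions below $-1$ have depth greater than $1$, and that their depths $h_1>\cdots>h_m$ lie in $[2,3]$ and satisfy $h_1-h_m\leq\eta\ve$.
By the special Markov property,
\begin{equation}
\label{EN}
\N_0(E_N)=\N_0\big(\z_1^m\,e^{-3\z_1/2}\big)\int_{3\geq h_1>\cdots>h_m\geq2}\mathbf 1_{\{h_1-h_m\leq\eta\ve\}}\prod_{i=1}^m\frac{3\,\dd h_i}{h_i^3}\geq c\,\ve^{m-1},
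\end{equation}
where $c>0$ does not depend on $N$. Set $\Q_N=\N_0(\cdot\mid E_N)$. Under $\Q_N$ and given their depths, the $m$ deep excursions are independent with laws $\N_{-1}(\cdot\mid H=h_i)$.
After enlarging the probability space, we may therefore assume that they are, up to a shift of their labels, the trajectories $\omega^i_{h_i}$ of $m$ independent infinite trees, these trees being
independent of $(h_1,\ldots,h_m)$.

Let $I^i$ be the interval of the $i$-th deep excursion, and let $t_i$ be the time at which $Z$ is minimal on $I^i$. On $I^i$, the function $\ell$ is the label function of $\omega^i_{h_i}$ plus the constant
\begin{equation}
\label{offset}
\ell(t_i)=\max_jh_j-h_i\in[0,\eta\ve].
\end{equation}
Outside the intervals $I^i$ we have $\ell\geq 1$, because $Z\geq-2$ there, while $\min Z\leq-3$. For $0<r\leq1$, let $I^i_r\subset I^i$ be the subtree interval of $\omega^i_r$, and set
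$U_r=I^1_r\cup\cdots\cup I^m_r$. For every good scale $s\in[\ve,1]$, conditions (a) and (b) give
\begin{equation}
\label{Us}
\ell\leq Ks\ \hbox{ on }U_s,\qquad \ell\geq(1-\eta)s\ \hbox{ on the closure of }U_s^c.
\end{equation}

Let $F_N$ be the event that \eqref{allgood} holds and that every $\omega^i_{h_i}$ has the property in Lemma \ref{apart}. Then $\Q_N(F_N)\geq 1-\frac1{10}-\frac4{20}=\frac7{10}$.

\begin{proposition}
\label{first}
On the event $F_N$, we have $x_*\in P_N$.
\end{proposition}

\begin{proof}
The argument is deterministic, and we may renumber the intervals $I^i$ in the order in which they appear on the circle. Indices are taken modulo $m$.

\smallskip
\emph{Necks.} To get (P2), we show that $x_*$ has a neck at every good scale $s\in[\ve,1]$. Let $u_i$ be the common image of the two endpoints of $I^i_s$. By \eqref{offset},
$s\leq D(x_*,u_i)\leq(1+\eta)s$, and one of these points, say $u$, is at distance exactly $s$ from $x_*$. By \eqref{Us}, the arc that separates $I^i_s$ from $I^{i+1}_s$ costs at most $4\eta s$.
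As $m\leq 4$, it follows that $D(u,u_i)\leq 8\eta s$ for every $i$.

The closed sets $\bp(U_s)$ and $\bp(\overline{U_s^c})$ cover $\bm$. A continuous path from $\{D(x_*,\cdot)<s/2\}$ to $\{D(x_*,\cdot)>Ks\}$ starts in the first set and ends in the second, so it contains a point $z$ of both.
By Lemma \ref{local}(i), $z\in\bp(\partial I^i_s)$ for some $i$. Using \eqref{Us} again, we get
$$D(u_i,z)=D(x_*,u_i)-D(x_*,z)\leq 2\eta s.$$
Hence $D(u,z)\leq10\eta s=s/4$, as required.

\smallskip
\emph{Arms.} Let $\alpha_i$ be the left endpoint of $I^i$, and let $\xi_i$ be the restriction of $\gamma_{\alpha_i}$ to $[0,1/2]$. For $a\in[\ve,1/2]$, the point $\xi_i(a)$ is the image of a time in
$\partial I^i\cap(\alpha_i,t_i)$. Suppose that $D(\xi_i(a),\xi_j(a))<\phi(a)$ for some $j\neq i$.

Let $J$ be the closed arc that goes forward from $t_{i-1}$ to $t_i$, and let $J'$ be the other closed arc with these endpoints. A geodesic from $\xi_i(a)\in\bp(J)$ to $\xi_j(a)\in\bp(J')$ contains a point
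$z=\bp(v)=\bp(v')$ with $v\in J$ and $v'\in J'$. Since $D(z,\xi_i(a))<\phi(a)\leq a/2$, we have $a/2<\ell(v)<3a/2$. Each arc between $v$ and $v'$ contains $t_{i-1}$ or $t_i$, and so has positive cost by \eqref{offset}.
Thus $v\sim v'$ by (A).

As $\ell(v)<1$, the time $v$ belongs to some $I^k$. So does $v'$, by \eqref{exit} and because $\ell(\alpha_k)\geq2$. The subinterval of $I^k$ between $v$ and $v'$ contains $t_{i-1}$ or $t_i$, and this time must be $t_k$.
Hence $v$ belongs to the spine of $\omega^k_{h_k}$, where its label is $\ell(v)-\ell(t_k)\in[a/4,1]$. Now $\xi_i(a)$ is the image of a time that is either in $\partial I^k$ or outside $I^k$. Lemma \ref{local}(i) and the
definition of $F_N$ give
$$D(z,\xi_i(a))\geq D_{I^k}(v,\partial I^k)\geq\phi(a).$$
This contradiction proves (P1).
\end{proof}

\section{The key estimate}
\label{sec:key}

We keep the notation of Section \ref{sec:approx}. The next proposition shows that $P_N$ is not too concentrated near $x_*$.

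\begin{proposition}
\label{key}
There are constants $c_1,C_1>0$, independent of $N$, with the following property. Let $G_N$ be the set of all $x\in P_N$ such that $\Vol(B(x,\rho_{n_1}/2))\geq c_1$ and
\begin{equation}
\label{frost}
\Vol\big(P_N\cap B(x,\rho_n)\big)\leq C_1\,\ve^{m-1}\rho_n^\kappa\qquad\hbox{for all $n$ with }n_1\leq n\leq N-4.
\end{equation}
Then $\Q_N(x_*\in G_N)\geq1/2$.
\end{proposition}

\begin{proof}
Consider the random variable
$$X=\sum_{i=1}^m\ \sum_{s\in[\ve,1]\text{ dyadic}}s^{(m+1)\theta}\int_0^\infty V_{\ve,s}(\omega^i_r)\,\frac{3\,\dd r}{r^3}.$$
Since $H$ has density $3r^{-3}$ under $\N_0$, each integral has expectation $\N_0(V_{\ve,s})$. By Proposition \ref{one-point}, the expectation of $X$ is at most
$mC\ve^{m-1}\sum_{k\geq0}2^{-k(m+1)(\theta-1)}$. By Markov's inequality, there is a constant $M$, independent of $N$, such that the event $F_N\cap\{X\leq M\ve^{m-1}\}$ has $\Q_N$-probability at least $1/2$.
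We prove that $x_*\in G_N$ on this event.

We know from Proposition \ref{first} that $x_*\in P_N$. If $s$ is a good scale in $[\rho_{n_1+2},\rho_{n_1+1}]$, then $B(x_*,\rho_{n_1}/2)$ contains $\bp(U_s)$ by \eqref{gap} and \eqref{Us}. By (b), its volume is at least
$c_1:=\rho_{n_1+2}^4/K$. It remains to prove \eqref{frost}. For $n_1\leq n\leq N-5$, set
$$T_n=\{t\in[0,\sigma]:\bp(t)\in P_N,\ \rho_{n+1}<\ell(t)\leq\rho_n\}.$$

\noindent{\bf First step.} Fix $r\in[\rho_{n-2},\rho_{n-3}]$ and $t\in T_n$. We show that $t$ corresponds to an $(\ve,s)$-star in one of the spheres $\bm(\omega^i_r)$.

Apply \eqref{Us} to a good scale in $[\rho_{n-1},\rho_{n-2}]$. As $\ell(t)<(1-\eta)\rho_{n-1}$, we find that $t\in U_r$, say $t\in I:=I^i_r$. The set $\bp(\partial I)$ consists of two geodesics. Each has one endpoint at distance at least $r$
from $x_*$, and the other at distance at most $\eta\ve$ from $x_*$. These endpoints are therefore at distance at least $\rho_{n+1}/2>K\rho_{n+2}$ from $y:=\bp(t)$. By (P2), the point $y$ has a neck at a scale in
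$[\rho_{n+3},\rho_{n+2}]$. Lemma \ref{neck}(i) then yields
$$D(t,\partial I)\geq\rho_{n+3}/2>6K\rho_{n+4}.$$
By (P2) again, $y$ has a neck at a dyadic scale $s\in[\rho_{n+5},\rho_{n+4}]$. Since $\ve\leq s$ and $2Ks\leq1/2$, (P1) shows that $y$ is an $(\ve,s)$-star. This property depends only on $B(y,2Ks)$. By Lemma \ref{local},
$\bp_I(t)$ is thus an $(\ve,s)$-star of $\bm(\omega^i_r)$. It is at distance greater than $Ks$ from the point $x_0$ of that space, because this point lies in $\bp_I(\partial I)$.

\smallskip
\noindent{\bf Second step.} Condition (b) at a good scale in $[\rho_{n-3},\rho_{n-4}]$ gives $\sigma(\omega^i_r)\leq K\rho_{n-4}^4$. By the first step, the Lebesgue measure of $T_n$ satisfies
$$|T_n|\leq K\rho_{n-4}^4\sum_{i=1}^m\ \sum_{s\in[\rho_{n+5},\rho_{n+4}]\text{ dyadic}}V_{\ve,s}(\omega^i_r)\qquad\hbox{for every }r\in[\rho_{n-2},\rho_{n-3}].$$
We integrate this bound against $3r^{-3}\dd r$. The interval $[\rho_{n-2},\rho_{n-3}]$ has mass at least $\rho_{n-2}^{-2}\geq\rho_{n-4}^{-2}$, and $s^{(m+1)\theta}\geq\rho_{n+6}^{m+1}$ for each $s$ in the sum. Recalling \eqref{kappa}, we obtain
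$$|T_n|\leq K\rho_{n-4}^6\,\rho_{n+6}^{-(m+1)}X\leq KM\,\ve^{m-1}\rho_n^\kappa.$$

Finally, let $n=N-4$, so that $\ve=\rho_{n+4}$. We use \eqref{Us} and (b) at a good scale in $[\rho_{n-1},\rho_{n-2}]$ to bound the volume of the whole ball:
$$\Vol(B(x_*,\rho_n))\leq 4K\rho_{n-4}^4\leq 4K\rho_{n-4}^6\,\rho_{n+6}^{-2}\leq 4K\,\ve^{m-1}\rho_n^\kappa.$$
Since $\kappa>0$, the sequence $\rho_n^\kappa$ decreases at least geometrically by \eqref{gap}. Summing the last two bounds therefore gives \eqref{frost} for $x=x_*$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

Define a measure on $\bm$ by
$$\nu_N(\dd x)=\rho_N^{-(m-1)}\,\mathbf 1_{G_N}(x)\,\Vol(\dd x).$$
The set $G_N$ is defined in terms of $(\bm,D,\Vol)$ only. By (D), \eqref{EN} and Proposition \ref{key},
$$\N_0\big(\nu_N(\bm)/\sigma\big)=\rho_N^{-(m-1)}\,\N_0(x_*\in G_N)\geq c/2.$$
Take a maximal subset of $G_N$ whose points are at mutual distances greater than $\rho_{n_1}$. The balls of radius $\rho_{n_1}/2$ around these points are disjoint, so there are at most $\sigma/c_1$ of them.
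The balls of radius $\rho_{n_1}$ around them cover $G_N$. Hence \eqref{frost} gives
$$\nu_N(\bm)/\sigma\leq (C_1/c_1)\,\mathbf 1_{\{\sigma\geq c_1\}}.$$
The right-hand side is integrable under $\N_0$. By the reverse Fatou lemma, the event
$$\Theta=\Big\{\limsup_{N\to\infty}\nu_N(\bm)>0\Big\}$$
has positive measure. We argue on $\Theta$, and along a subsequence for which $\nu_N$ converges weakly to a nonzero finite measure $\nu$.

Let $O$ be an open ball of radius $r$, where $\rho_{n+1}<2r\leq\rho_n$ and $n\geq n_1$. If $O$ contains a point $x$ of $G_N$, then $O\subset B(x,\rho_n)$. By \eqref{frost},
$$\nu(O)\leq\liminf\nu_N(O)\leq C_1\rho_n^\kappa\leq C_1(2r)^{\kappa/\theta}.$$
By the mass distribution principle, the support of $\nu$ has dimension at least $\kappa/\theta$.

Any point $x$ of this support is a limit of points $x_N\in G_N$. Along a further subsequence, the geodesics provided by (P1) converge uniformly to geodesics $\xi_1,\ldots,\xi_m$ started at $x$. These satisfy
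$D(\xi_i(a),\xi_j(a))\geq\phi(a)>0$ for all $i\neq j$ and $a\in(0,1/2]$. As $\xi_i(a)=\xi_j(a')$ would force $a=a'$, we conclude that $x\in\St_m$.

Suppose moreover that $x\notin\{x_0,x_*\}$, and choose $n\geq n_0$ such that both $x_0$ and $x_*$ are at distance greater than $K\rho_n$ from $x$. For large $N$, (P2) and Lemma \ref{neck}(i) give
$D(x_N,\Gamma(\omega))\geq\rho_{n+1}/2$, and so $x\notin\Gamma(\omega)$. We have proved that, on $\Theta$,
\begin{equation}
\label{final}
\dim\big(\St_m\setminus\Gamma(\omega)\big)\geq\kappa/\theta.
\end{equation}

It remains to pass from positive measure to full measure. Let $\Theta'$ be the union of the images of $\Theta$ under scaling by $2^{-k}$, $k\geq 0$. Then $\N_0(\Theta')=\infty$, and \eqref{final} holds on $\Theta'$.
Fix $b>0$. By the special Markov property, a.e.\ on $\{H>b\}$, some excursion $\omega_I$ below $-b$ belongs to $\Theta'$ after its labels are shifted by $b$. By Lemma \ref{local}, the set
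$\bm(\omega_I)\setminus\Gamma(\omega_I)$ is covered by countably many open balls, each of which embeds isometrically in $\bm$. Such an embedding maps $m$-geodesic stars to $m$-geodesic stars, since arms can be shortened.
Therefore $\dim\St_m\geq\kappa/\theta$ a.e.\ on $\{H>b\}$.

Letting $b\downarrow0$ and then $\theta\downarrow1$ along sequences, we get $\dim\St_m\geq5-m$, $\N_0$-a.e., for $m\in\{2,3,4\}$. Together with the upper bound of \cite{MQ} and the case $m=1$ from \cite{Invent},
this proves Theorem \ref{main}. \qed

\end{document}
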